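\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}

\title[Prescribed null geodesic travel times]{Lorentzian spacetimes with prescribed null geodesic travel times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Observers outside a region of spacetime can record when, where and in which direction each light ray emerges from it. We determine which such records come from a Lorentzian metric. In every spacetime dimension at least three, they are exactly the records that come from a Finsler spacetime, that is, from a field of smooth, strongly convex light cones. We prove that the light rays of any Finsler spacetime with a Cauchy time function and compact slices are conjugate to the null geodesics of a smooth Lorentzian metric. Nothing is changed outside an arbitrary neighbourhood of the set where the cones fail to be quadrics, and there is no smallness assumption. It follows that every small, compactly supported contactomorphism of the space of light rays of anti-de Sitter space is the scattering map of an asymptotically anti-de Sitter spacetime. In the Einstein static universe, every contactomorphism isotopic to the identity is a scattering map. The proof combines a layering construction with an iteration of Nash type.
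\end{abstract}

\maketitle

\section{Introduction}\label{s1}

\noindent The travel time of a light ray depends only on the light cones that it passes through. It is therefore natural to try to read off the conformal geometry of a spacetime from travel times measured at its boundary. Paternain and Woolgar \cite{PW}, motivated by the causal positive mass theorem of \cite{PSW}, asked whether an asymptotically anti-de Sitter (AdS) spacetime must be conformal to AdS if all rays from each point of conformal infinity $\mathscr I$ refocus at its antipode. They showed that it must be if it is stationary, or if it obeys the null energy condition in three or four dimensions.

Behind this lies the question of how much travel times know about the cones at all. One might expect them to know at least that the cones are quadrics. To make this precise we need a larger class of cones. Throughout, $\Sigma$ is a closed manifold of dimension $n\ge2$.

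\begin{definition}[Finsler spacetime]\label{d1}
A \emph{Finsler spacetime} on $\R\times\Sigma$ assigns smoothly to each event $(t,x)$ a convex body $V(t,x)\subset T_x\Sigma$ of velocities, with smooth boundary of positive curvature. Its \emph{Hamiltonian} is the support function $H(t,x,\xi)=\max_{u\in V(t,x)}\xi(u)$. Its \emph{light rays} are the orbits of the Hamiltonian flow $\Phi^H_{t,s}$ on $T^*\Sigma\setminus0$, from time $s$ to time $t$. It is \emph{Lorentzian} at $(t,x)$ if $V(t,x)$ is an ellipsoid.
\end{definition}

These are the strongly convex cone structures of \cite{JS} for which $t$ is a temporal function. Those that are Lorentzian everywhere are the conformal classes of metrics with spacelike slices $t=const$. Such metrics are globally hyperbolic, and their light rays are their null geodesics. In all cases $\Phi^H_{t,s}$ is a contactomorphism of the cosphere bundle $S^*\Sigma$.

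\begin{question}\label{q1}
Which contactomorphisms describe the passage of light through a Lorentzian spacetime? In particular, can observers outside a region tell whether the cones inside it are Lorentzian?
\end{question}

This is the range problem for the Lorentzian scattering relation. A count of variables suggests that the range is small. A contactomorphism near the identity is given by an arbitrary function of $2n-1$ variables, while a metric is given by finitely many functions of $n+1$ variables. For $n\ge3$ the linearized problem is indeed overdetermined, as it is for the X-ray transform, whose range is cut out by John's equations \cite{John}. Our main result is that no such constraint survives in the nonlinear problem.

\begin{theorem}[Lorentzian realization]\label{t1}
Let $H$ be the Hamiltonian of a Finsler spacetime on $\R\times\Sigma$ which is Lorentzian outside a closed set $N$; we allow $N=\R\times\Sigma$. Let $U$ be an open neighbourhood of $N$. Then there are a smooth Lorentzian metric, with Hamiltonian $H'$, and a smooth family of contactomorphisms $\chi_t$ of $S^*\Sigma$ such that
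\begin{itemize}
\item[i)] $\Phi^{H'}_{t,s}=\chi_t\circ\Phi^H_{t,s}\circ\chi_s^{-1}$ for all $s$ and $t$,
\item[ii)] $H'=H$ and $\chi_t=\id$ over the complement of $U$, and
\item[iii)] $\chi_t=\id$ for all $t$ in any prescribed closed discrete subset of $\R$.
\end{itemize}
\end{theorem}

Thus each ray of $H$ coincides outside $U$ with a null geodesic of the metric, and conversely. No experiment with light rays performed outside $U$ can distinguish the two. We emphasize that the cones of $H$ may be far from quadrics and need have no symmetry, and that its rays may have conjugate points. The theorem answers Question \ref{q1} as follows.

\begin{corollary}[The range]\label{c1}
A contactomorphism of $S^*\Sigma$ equals $\Phi^H_{1,0}$ for some Lorentzian $H$ if and only if it does for some Finsler spacetime $H$. These contactomorphisms form an open set in the $C^\infty$ topology.
\end{corollary}

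Recall that AdS is conformal to the part of the Einstein static universe $\R\times\Sph^n$ lying over an open hemisphere. Let $\mathcal N$ be its contact manifold of light rays. Suppose that a spacetime agrees with AdS outside a compact set. Its \emph{scattering map} sends the AdS ray along which light leaves $\mathscr I$ to the AdS ray along which it returns. This map encodes all travel times, and it is the identity when light refocuses as it does in AdS.

\begin{corollary}[Prescribed scattering in AdS]\label{c2}\
\begin{itemize}
\item[i)] Any Finsler spacetime that agrees with AdS outside a compact set has the same scattering map as a Lorentzian metric that agrees with AdS outside a compact set.
\item[ii)] Let $\mathcal K\subset\mathcal N$ be compact. Every contactomorphism supported in $\mathcal K$ and sufficiently $C^\infty$-close to the identity is the scattering map of such a metric.
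\end{itemize}
\end{corollary}

For example, a smooth gravitational field can disturb the rays in an arbitrarily small open subset of $\mathcal N$ and return every other ray exactly as AdS does. If the rays have unlimited time, smallness is not needed either.

\begin{corollary}[Universality]\label{c3}
Every contactomorphism of $S^*\Sph^n$ that is contact isotopic to the identity is the scattering map of a globally hyperbolic metric on $\R\times\Sph^n$ which agrees with the Einstein static universe outside a compact set. The metric can be chosen to extend any given metric on $[0,1]\times\Sph^n$ with spacelike slices.
\end{corollary}

The closest earlier result that we know is that of Burago and Ivanov \cite{BI}, who realized small perturbations of the lens data of a simple Finsler metric by \emph{Finsler} metrics. Eptaminitakis and Stefanov \cite{ES} studied the determination of Hamiltonian systems from scattering data up to canonical transformations. Theorem \ref{t1} says that the orbit of every Finsler spacetime under such transformations contains a metric. Earlier work on Lorentzian scattering concerns uniqueness, for stationary \cite{St1,PW} or analytic \cite{St2,YZ} metrics. The Lorentzian Calder\'on problem \cite{ORS,OS} uses waves rather than rays. Our metrics are smooth and time dependent. We do not claim that they obey a field equation or an energy condition.

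The proof has two halves. The first shows that Lorentzian scattering maps are \emph{dense} among Finsler ones, using thin layers with many different tilts. It is inspired by convex integration \cite{Gromov} and by the approximation of Finsler distances by Riemannian ones \cite{BBF}, but we need convergence of the flows with all derivatives. The second shows that Lorentzian scattering maps form an \emph{open} set. It uses waves with timelike phase. These are invisible to first order, which is the source of the instability of the light ray transform \cite{LOSU,BMO}. To second order they deform the cones, in a way reminiscent of high-frequency backreaction \cite{Isaacson}, and the deformation is not a quadric. We remove errors with such waves, following ideas of Nash \cite{Nash1,Nash2} and K\"all\'en \cite{Kallen}. The passage from density and openness to exact attainability is borrowed from control theory \cite[Chapter 8]{AS}, \cite{AC}.

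Section \ref{section2} contains background. Section \ref{section3} proves density and Section \ref{section4} proves openness. The main results are deduced in Section \ref{section5}, where we also return to the question of \cite{PW}. An appendix contains an estimate for a kernel on the sphere.

\section{Background}\label{section2}

\subsection{Hamiltonians and light rays}
By a \emph{Hamiltonian} we mean a smooth function on $\R\times(T^*\Sigma\setminus0)$ that is positively homogeneous of degree one in $\xi$. Norms refer to its restriction to a unit cosphere bundle, and convergence is in $C^\infty$ unless stated otherwise. We identify coorientation-preserving contactomorphisms of $S^*\Sigma$ with homogeneous diffeomorphisms of $T^*\Sigma\setminus0$ that preserve $\xi\cdot dx$. Every contact isotopy is then the flow of a Hamiltonian.

We call $H$ \emph{convex} if it comes from a Finsler spacetime. This means that $\partial_\xi^2H$ is positive semidefinite of rank $n-1$, which is a $C^2$-open condition preserved by sums. The Lorentzian Hamiltonians are
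\begin{equation}\label{e21}
L=\beta^i\xi_i+\sqrt{\gamma^{ij}\xi_i\xi_j},\qquad\gamma>0.
\end{equation}
The corresponding inverse metric is $G=-(\tau+\beta^i\xi_i)^2+\gamma^{ij}\xi_i\xi_j$, where $\tau$ is dual to $t$. This class is preserved by multiplication by positive functions of $(t,x)$ and by adding terms linear in $\xi$, but not by sums. To \emph{patch} two Lorentzian Hamiltonians is to interpolate their coefficients $(\beta,\gamma)$ with a cutoff function.

The rays of a convex $H$ are the characteristics of the hypersurface $\tau+H=0$. This hypersurface consists of the covectors that support the cone over $V$, so the rays do not depend on the choice of time function.

If $H'=H$ for $t\notin(t_-,t_+)$, the \emph{scattering map} of $H'$ relative to $H$, read at time $t_0$, is
\begin{equation}\label{e22}
S_{t_0}(H';H)=\Phi^H_{t_0,t_+}\circ\Phi^{H'}_{t_+,t_-}\circ\Phi^H_{t_-,t_0}.
\end{equation}
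If $H$ is modified in several disjoint time intervals, the scattering maps compose in chronological order.

We use the following standard fact \cite[Chapter 8]{AS}, which is proved by integration by parts and Gronwall's inequality.

\begin{lemma}[Averaging]\label{l21}
Let $H_i$ and $H$ be Hamiltonians on $[t_-,t_+]$, piecewise smooth in $t$, and bounded in each $C^k(S^*\Sigma)$ uniformly in $t$ and $i$. If $\int_{t_-}^t(H_i-H)\to0$ in each $C^k$, uniformly in $t$, then $\Phi^{H_i}_{t_+,t_-}\to\Phi^H_{t_+,t_-}$.
\end{lemma}

It applies equally on $\R^n$ to Hamiltonians that agree with a fixed $x$-independent one outside a compact set.

\subsection{Contactomorphisms near the identity}
In a chart, a homogeneous function $F(x,\xi)$ \emph{generates} $\psi$ if $\psi(\partial_\xi F,\xi)=(x,\partial_xF)$. A contactomorphism near the identity has such a generating function, namely $F(x,\xi)=y\cdot\xi$, where $\psi(y,\xi)$ lies over $x$. Conversely, every small perturbation of $x\cdot\xi$ generates a contactomorphism. This gives a version of the fragmentation lemma \cite{Banyaga}.

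\begin{lemma}[Fragmentation]\label{l22}
Let a compact subset $\mathcal K$ of a contact manifold be covered by open sets $Y_1,\dots,Y_k$, each identified with an open subset of $S^*\R^n$. Let $\psi_i\to\id$ be contactomorphisms supported in $\mathcal K$. For large $i$ we can write $\psi_i=\psi_{i,k}\circ\dots\circ\psi_{i,1}$, where $\psi_{i,j}$ is the endpoint of a contact isotopy that is supported in a fixed compact subset of $Y_j$ and tends to the constant isotopy.
\end{lemma}

\begin{proof}
Choose a compact $C\subset Y_1$ whose interior, together with $Y_2,\dots,Y_k$, covers $\mathcal K$. Let $\phi\in C_c^\infty(Y_1)$ equal $1$ near $C$. Near $\supp\phi$, let $x\cdot\xi+u_i$ generate $\psi_i$. The functions $x\cdot\xi+s\phi u_i$, $0\le s\le1$, generate an isotopy. Its endpoint $\psi_{i,1}$ equals $\psi_i$ on $C$ and outside $\mathcal K$. Hence $\psi_i\circ\psi_{i,1}^{-1}$ is supported in a fixed compact subset of $Y_2\cup\dots\cup Y_k$ for large $i$, and we continue by induction.
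\end{proof}

\begin{lemma}[Realization by a Hamiltonian]\label{l23}
Let $H$ be a Hamiltonian, $K\subset\Sigma$ a compact set, and $U$ a neighbourhood of $\{t_0\}\times K$. Let $\psi_i\to\id$ be supported over $K$. For large $i$ there are Hamiltonians $H_i\to H$, equal to $H$ outside $U$, with $S_{t_0}(H_i;H)=\psi_i$.
\end{lemma}

\begin{proof}
Lemma \ref{l22} gives isotopies $\psi_i^t$ from $\id$ to $\psi_i$ that tend to the constant isotopy and are supported over a small neighbourhood of $K$. Parametrize them to be constant outside a short interval about $t_0$. Let $H_i$ be the Hamiltonian of $\Phi^H_{t,t_0}\circ\psi_i^t$.
\end{proof}

\section{Approximation by Lorentzian metrics}\label{section3}

\subsection{Tilted layers}
In this subsection we work on $\R\times\R^n$. Let $\B$ be the closed unit ball, and let $h_V$ denote the support function of a convex set $V$. The background is the narrow cone with velocities $\epsilon\B$. A Finsler spacetime that agrees with the background outside a compact set has a scattering map, which sends incoming straight rays to outgoing ones.

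\begin{definition}[Attainable family]
Let $V_r$, $0\le r\le1$, be a smooth family of bodies as in Definition \ref{d1}, with $V_0=\epsilon\B$. It is \emph{attainable} if the following holds for every $\phi\in C_c^\infty(\R^{1+n};[0,1])$. The scattering map of the field $V_{\phi(t,x)}$ is a limit of scattering maps of Lorentzian Hamiltonians that equal $\epsilon|\xi|$ off $\supp\phi$.
\end{definition}

Families of ellipsoids are attainable, and so are rotations of attainable families.

\begin{lemma}[Polytopes]\label{l31}
Let $V$ be a compact convex polytope containing $0$, and let $\delta>0$. For all sufficiently small $\epsilon>0$ there is an attainable family with $V_r\subset V+\delta\B$ for all $r$, and with $V_1$ within Hausdorff distance $\delta$ of $V$.
\end{lemma}

\begin{proof}
For $V=\{0\}$ take $V_r=\epsilon\B$. It is enough to assume the lemma for $V$ and prove it for $V^+=\operatorname{conv}(V\cup\{q\})$, where $q\notin V$.

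Since $0\in V$, there is a $v_0$ with $\max_{u\in V}v_0\cdot u<v_0\cdot q=1$. For small $\tau>0$ put $v=(1-\tau^2)v_0$ and $t'=t-v\cdot x$. Then $v\cdot u<1$ on a neighbourhood of $V^+$. A velocity $u$ measured with $t$ becomes
\[
\pi(u)=\frac{u}{1-v\cdot u}
\]
when measured with $t'$. The map $\pi$ is projective, so it preserves convex hulls and positive curvature. Consider the set
\[
V^\tau=\pi^{-1}\big((1-\tau)\pi(V)+\tau\,\pi([0,q])\big).
\]
We have $\pi(q)=q/\tau^2$ and $\pi^{-1}(w)=w/(1+v\cdot w)$. So the points of $V^\tau$ are
\[
\pi^{-1}\big((1-\tau)\pi(u)+\rho q\big)=\frac{u+\rho'q}{1+\rho'}+O(\tau),\qquad\rho'=\rho(1-v\cdot u),
\]
with $u\in V$ and $0\le\rho\le1/\tau$. On $V$ the factor $1-v\cdot u$ is bounded above and below, uniformly in $\tau$. Hence $V^\tau\to V^+$. Fix $\tau$ so that their distance is less than $\delta/2$.

Let $\delta'$ be small, let $\epsilon<\delta'$ be small, and let $V_r$ be the family for $(V,\delta')$. Let $W_r$ be the ellipsoid with support function
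\[
\tfrac r2\,q\cdot\xi+\big(\epsilon^2|\xi|^2+\tfrac{r^2}4(q\cdot\xi)^2\big)^{1/2}.
\]
It lies within distance $\epsilon$ of the segment $[0,rq]$. Split $\R/\mathbb Z$ into open arcs of lengths $1-\tau$ and $\tau$. Choose smooth functions $a,b$ with values in $[0,1]$, compactly supported in the first and second arc respectively, and equal to $1$ there except on a set of measure less than $\delta'$. Put $Y_{r,s}=V_{ra(s)}$ on the first arc and $Y_{r,s}=W_{rb(s)}$ elsewhere. Define
\[
V_r^+=\pi^{-1}\int_0^1\pi(Y_{r,s})\,ds,
\]
where the integral is taken on support functions. Then $V_0^+=\epsilon\B$ and $V_r^+\subset V^++\delta'\B$. If $\delta'$ is small enough, $V_1^+$ is within $\delta/2$ of $V^\tau$.

It remains to show that $V_r^+$ is attainable. Given $\phi$, consider the layered field $Y_{\phi(t,x),\,it'}$ for $i\in\mathbb N$. We apply Lemma \ref{l21} with $t'$ as the time function. It shows that the scattering map of this field tends to that of $V^+_\phi$ as $i\to\infty$.

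Now fix $i$. The layered field consists of finitely many pieces of the form $V_{\phi'}$ or $W_{\phi'}$, with $\supp\phi'\subset\supp\phi$. They are separated by hyperplanes $t'=const$ near which the field is the background. Replace each piece by a Lorentzian approximant, as we may by the inductive hypothesis. The function $t'$ need not be a time function for these approximants. However, it is one for the background, so every ray still crosses each separating hyperplane exactly once. The scattering map is therefore the composition of the scattering maps of the pieces, both before and after the replacement. Composition is continuous, and this proves attainability.
\end{proof}

\subsection{The density result}

\begin{proposition}[Density]\label{p31}
Let $L$ be Lorentzian and $H$ convex on $[t_-,t_+]\times\Sigma$. Let $K$ and $K'$ be compact subsets of $\Sigma$, with $K$ in the interior of $K'$, and suppose that $H=L$ off $K$. Then $\Phi^H_{t_+,t_-}$ is a limit of maps $\Phi^{L'}_{t_+,t_-}$, where $L'$ is Lorentzian and equals $L$ off $K'$ and near $t=t_\pm$.
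\end{proposition}

\begin{proof}
Let $\mathcal W$ be the set of Hamiltonians, convex or not, for which the conclusion holds on every subinterval of $[t_-,t_+]$. It is closed. Approximants on adjacent intervals can be concatenated, so Lemma \ref{l21} gives three further properties.
\begin{itemize}
\item[a)] $\mathcal W$ contains every Lorentzian Hamiltonian that equals $L$ off $K'$. Indeed, we can patch it to $L$ in shorter and shorter intervals at the ends.
\item[b)] $\mathcal W$ contains every Hamiltonian that is a limit, in the sense of Lemma \ref{l21}, of Hamiltonians that belong piecewise in time to $\mathcal W$.
\item[c)] $\mathcal W$ is convex. This follows from b) by alternating rapidly between two elements.
\end{itemize}

Choose cutoffs $0\le\rho\le\rho'\le1$ on $\Sigma$, with $\rho=1$ on $K$, $\rho'=1$ on an open set $O\supset\supp\rho$, and $\supp\rho'\subset K'$. Put $L^0=(1-\rho')L$. Let $\mathcal C$ be the set of Hamiltonians $P$ such that $L^0+cP\in\mathcal W$ for all $c\ge0$. It is closed, and by c) it is stable under sums.

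Choose a smooth time-dependent vector field $\beta$ with $H>\beta\cdot\xi$. Then
\[
H-L^0=(\rho'-\rho)L+\rho\,\beta\cdot\xi+\rho\,(H-\beta\cdot\xi).
\]
If $P$ is either of the first two terms, then $L^0+cP+\epsilon\rho'L$ is Lorentzian for every $\epsilon>0$. So these terms lie in $\mathcal C$. To treat the third we use a partition of unity, and we freeze time using b). It then suffices to show that $P\in\mathcal C$ whenever $P$ is independent of $t$, is compactly supported over a coordinate ball $D\Subset O$, and is at each $x$ the support function of a compact convex set containing $0$.

The group of rigid motions $e$ of $\R^n$ acts transitively on $\R^n\times\Sph^{n-1}$ and preserves its measure. Let $\varkappa$ be a smooth probability density on this group, supported near the identity, and write $\varkappa*P=\int\varkappa(e)\,P\circ e\,de$. By transitivity,
\begin{equation}\label{e31}
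\|\varkappa*P\|_{C^k}\le C(k,\varkappa)\,\|P\|_{L^1(\R^n\times\Sph^{n-1})}.
\end{equation}
Also $\varkappa*P\to P$ as $\varkappa$ concentrates at the identity. Now $P$ is an $L^1$ limit of finite sums of functions $1_Q(x)h_V(\xi)$, where the $Q$ are cubes in a fixed compact subset of $D$ and the $V$ are polytopes containing $0$. The constant $c$ can be absorbed into $V$. So it suffices to prove that
\begin{equation}\label{e32}
L^0+\varkappa*(1_Qh_V)\in\mathcal W.
\end{equation}

By patching, choose a Lorentzian $\tilde L$ that equals $|\xi|$ over $D$ and equals $L$ off $O$. Then $L^\epsilon=L^0+\epsilon\rho'\tilde L$ is Lorentzian, equals $\epsilon|\xi|$ over $D$, and equals $L$ off $K'$. Given $\delta$, take $\epsilon<\delta$ and $V_r$ as in Lemma \ref{l31}. Let $\phi\in C_c^\infty(Q;[0,1])$ equal $1$ on $Q$ except on a set of measure less than $\delta$. Put
\[
P^\delta(x,\xi)=h_{V_{\phi(x)}}(\xi)-\epsilon|\xi|.
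\]
Then $P^\delta\to1_Qh_V$ in $L^1$ as $\delta\to0$.

We claim that $L^\epsilon+P^\delta\in\mathcal W$ when $\epsilon$ is small. Given a subinterval, apply attainability to $\phi_1(t)\phi(x)$, where $\phi_1$ is a cutoff supported in its interior. Over $D\setminus Q$ all the rays involved have speed $\epsilon$, so those that meet $Q$ remain over $D$ for the whole time. The approximation on $\R^n$ therefore transfers to $\Sigma$. By a), and by Lemma \ref{l21} as $\phi_1\nearrow1$, the claim follows.

The same argument applies to $P^\delta\circ e$ for each $e\in\supp\varkappa$. Since $\mathcal W$ is closed and convex, $L^\epsilon+\varkappa*P^\delta\in\mathcal W$. Letting $\delta\to0$ and using \eqref{e31}, we obtain \eqref{e32}.
\end{proof}

\section{Exact realization near a Lorentzian metric}\label{section4}

\subsection{The openness result}
We will prove that Lemma \ref{l23} holds within the Lorentzian class.

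\begin{proposition}[Openness]\label{p41}
Let $L$ be Lorentzian, $K\subset\Sigma$ a compact set, and $U$ a neighbourhood of $\{t_0\}\times K$. Let $\psi_i\to\id$ be supported over $K$. For large $i$ there are Lorentzian Hamiltonians $L_i\to L$, equal to $L$ outside $U$, with $S_{t_0}(L_i;L)=\psi_i$.
\end{proposition}

We reduce this to a statement about the eikonal equation. Write $X=(t,x)$ and $\eta=\operatorname{diag}(-1,1,\dots,1)$, and let $\Omega\subset\R^{1+n}$ be bounded, open and convex. A \emph{pair} $(G,Z)$ consists of a smooth field $G(X)$ of symmetric bilinear forms on covectors and a smooth function $Z(X,\theta)$ on $\Omega\times\Sph^{n-1}$. With $d$ denoting the differential in $X$, its \emph{error} and its distance from the flat pair are
\[
E=G(dZ,dZ),\qquad[G,Z]=\|G-\eta\|_{C^1}+\|dZ-(-1,\theta)\|_{C^1}.
\]
The norms include derivatives in $\theta$.

\begin{proposition}[Removal of small errors]\label{p42}
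There is an $\epsilon_0=\epsilon_0(n)>0$ with the following property. Let $(G_i,Z_i)$ be a sequence of pairs, bounded in $C^\infty$, with $[G_i,Z_i]\le\epsilon_0$. Suppose that their errors are supported over a compact set $K\subset\Omega$ and tend to zero uniformly. For large $i$ there are $(h_i,z_i)\to0$, supported over any prescribed neighbourhood of $K$, such that $(G_i+h_i,Z_i+z_i)$ has error zero.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p41}, assuming Proposition \ref{p42}]
Fix $x_0\in K$. Choose spatial coordinates, moving with constant velocity, in which the inverse metric $G$ of $L$ equals $\eta$ at $(t_0,x_0)$. Translate this event to the origin and dilate. After a conformal rescaling, $G$ is as close to $\eta$ in $C^5$ as we wish on the box $|t|\le1$, $|x|\le20$, and this box lies in $U$. Finitely many of the resulting balls $\{t=0,\ |x|<1\}$ cover $K$. By Lemma \ref{l22} and the composition rule, we may assume that $\psi_i$ is supported over one ball, provided we can confine the perturbation to any given time interval $I\subset(-1,1)$.

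On $\Omega=\{|t|<1,\ |x|<10\}$ solve the Hamilton--Jacobi equation
\[
\partial_tZ+L(t,x,\partial_xZ)=0
\]
by characteristics. Let $Z^0(t,x,\xi)$ have initial value $x\cdot\xi$, and let $Z^i$ have as initial value the generating function of $\psi_i$. For any smooth family of solutions of a Hamilton--Jacobi equation, $\partial_\xi Z$ is constant along characteristics. Hence $Z^0$ generates $\Phi^L_{t,0}$ and $Z^i$ generates $\Phi^L_{t,0}\circ\psi_i$. Moreover $Z^i\to Z^0$, the two agree for $|x|\ge3$, and $Z^0$ is close to $x\cdot\xi-t|\xi|$.

Let $\phi(t)$ rise from $0$ to $1$ within a compact subinterval of $I$. Apply Proposition \ref{p42} to $G$ and $Z^0+\phi\,(Z^i-Z^0)$, restricted to $|\xi|=1$. We obtain a Lorentzian $L_i\to L$, equal to $L$ outside $I\times\{|x|<4\}$. We also obtain a family of solutions of its Hamilton--Jacobi equation, extended homogeneously in $\xi$, which equals $Z^0$ before $I$ and $Z^i$ after $I$. Since $\partial_\xi Z$ is conserved, the ray of $L_i$ that equals $\Phi^L_{t,0}(y,\xi)$ before $I$ equals $\Phi^L_{t,0}\psi_i(y,\xi)$ after $I$.
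\end{proof}

The rest of this section proves Proposition \ref{p42}.

\subsection{The second-order effect of a wave}
Let $\frac12\le v<1$ and $\kappa=1-v^2$. For $\omega,\vartheta\in\Sph^{n-1}$ consider the timelike covector $\zeta=(-1,v\omega)$ and the null covector $P=(-1,\vartheta)$. We will see that a wave with phase $\zeta\cdot X$ and polarization $k$, where $k(\zeta,\cdot)=0$, changes the mean error by a multiple of
\[
q[k](\vartheta)=\frac{\eta(\zeta,\zeta)\,k(P,P)^2}{4\,\eta(P,\zeta)^2}.
\]
Call a function of $\vartheta$ \emph{metric} if it equals $k'(P,P)$ for some symmetric form $k'$. Such a term can be cancelled by changing $G$. Put
\begin{equation}\label{e41}
\Theta(u)=\frac4{1-vu}-\frac{\kappa}{(1-vu)^2}.
\end{equation}

\begin{lemma}[Polarizations]\label{l41}
There are symmetric forms $k_0,\dots,k_{n-1}$ with $k_j(\zeta,\cdot)=0$ such that
\[
\sum_jq[k_j]\qquad\text{and}\qquad q[k_0]-\frac{\kappa^4}{4v^4}\,\Theta(\omega\cdot\vartheta)
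\]
are metric. All the forms involved are bounded uniformly in $v$ and $\omega$.
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_{n-1}$ be an orthonormal basis of $\omega^\perp$. For a covector $p=(p_0,p')$ put $e_0(p)=\omega\cdot p'+vp_0$ and $e_j(p)=\sqrt\kappa\,\omega_j\cdot p'$. All of these vanish on $\zeta$. Let $k_j(p,p)=e_0(p)e_j(p)$.

Write $u=\omega\cdot\vartheta$ and $y=1-vu=-\eta(P,\zeta)$. Then $\eta(\zeta,\zeta)=-\kappa$, and
\[
\sum_{j\ge0}e_j(P)^2=(u-v)^2+\kappa(1-u^2)=y^2.
\]
Hence $\sum_jq[k_j]=-\frac\kappa4e_0(P)^2$. Since $v\,e_0(P)=\kappa-y$, we also have
\[
q[k_0]=-\frac{\kappa(\kappa-y)^4}{4v^4y^2}=\frac{\kappa^4}{4v^4}\Theta(u)-\frac{\kappa}{4v^4}\big(6\kappa^2-4\kappa y+y^2\big).
\]
Polynomials of degree at most two in $\vartheta$ are metric.
\end{proof}

The first identity will let us produce $\Theta$ with either sign. The next lemma, proved in Appendix \ref{appA}, says that the rotations of $\Theta$ produce every spherical harmonic at polynomial cost.

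\begin{lemma}[The kernel]\label{l42}
Let $\ell\ge2$ and $\kappa=(\ell^2+1)^{-1}$. The operator $f\mapsto\int\Theta(\omega\cdot\vartheta)f(\omega)\,d\omega$, where $d\omega$ is the uniform probability measure, acts on spherical harmonics of each degree $l\le\ell$ by a scalar that is at least $C(n)^{-1}\ell^{-n}$.
\end{lemma}

For the same $\kappa$, the function $y=1-v\,\omega\cdot\vartheta$ satisfies $y\ge\kappa/2$ and $|\nabla y|\le C\sqrt y$, and its higher derivatives are bounded. Therefore
\begin{equation}\label{e42}
|\nabla^j(1/y)|\le C_j\,y^{-1-j/2}\le C_j'\,\ell^{2+j}.
\end{equation}

\subsection{One step of the iteration}
Fix constants $A_1,A_2,\dots$. We call a pair \emph{$\lambda$-controlled} if
\[
[G,Z]\le2\epsilon_0\qquad\text{and}\qquad\|G\|_{C^{j+1}}+\|dZ\|_{C^{j+1}}\le A_j\lambda^j\quad\text{for all }j\ge1.
\]

\begin{lemma}[One step]\label{l43}
There are integers $B\ge2$ and $m_0$, and constants $c_j$, all depending only on $n$, with the following property. Let $m\ge m_0$ and $m'\ge1$ be integers, and let $\lambda$ exceed a threshold depending only on $n$, $m$, $m'$ and $(A_j)$. Let $(G,Z)$ be $\lambda$-controlled with $|E|\le\lambda^{-m}$. Suppose that $E$ is supported over a compact set $K$ whose closed $1/\lambda$-neighbourhood lies in $\Omega$. Then there are $h$ and $z$, supported over that neighbourhood, such that
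\begin{equation}\label{e43}
\|h\|_{C^j}+\|z\|_{C^j}\le c_j\lambda^{Bj-m/3}\quad\text{for all }j\ge0,
\end{equation}
and the error of $(G+h,Z+z)$ is at most $\lambda^{-m'}$.
\end{lemma}

It is essential that $B$ does not depend on $m'$. We first set up notation, then prove two auxiliary lemmas, and then prove Lemma \ref{l43}.

\medskip\noindent\emph{Scales.} The letter $c$ denotes various exponents that depend only on $n$. Only finitely many occur, and none depends on the integer $a$ used below. We fix $a$ to exceed all of them by at least $10$, and then take $m_0$ large compared with $a$. Put
\[
\mu=\lambda^{2a},\qquad\nu=\lambda^{(n+3)a}.
\]
We use two periodic variables, $s\in\R/\mathbb Z$ and $\sigma\in\R/2\pi\mathbb Z$. For $\lambda\le\ell\le\lambda^2$ and a function $f(X,\theta,s,\sigma)$, write $f=O_\ell(\delta)$ if
\[
|\partial_X^{j_1}\partial_\theta^{j_2}\partial_s^{j_3}\partial_\sigma^{j_4}f|\le C\delta\,\lambda^{aj_1}\ell^{j_2}\lambda^{naj_3}
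\]
for all orders. Here $C$ may depend on the orders and on $n,m,m',(A_j)$, but not on $\lambda$ or on the pair. These bounds multiply, and they persist when $\ell$ increases. We have $G,dZ=O_\lambda(1)$. Interpolating between $|E|\le\lambda^{-m}$ and $\|E\|_{C^k}\le C_k\lambda^k$ for large $k$ gives
\begin{equation}\label{e44}
E=O_\lambda(\lambda^{1-m}).
\end{equation}

\medskip\noindent\emph{Frozen coefficients.} Let $Q$ range over the closed cubes of side $2\lambda^{-a}$ with centres $X_Q\in\lambda^{-a}\mathbb Z^{1+n}$. We only use cubes near $K$. Put $G_Q=G(X_Q)$, and choose a linear map $T_Q$ near the identity with $G_Q(p,p)=\eta(T_Qp,T_Qp)$. Write $T_Q\,dZ(X_Q,\theta)=(p_0,p')$ and define
\[
\varrho_Q=|p'|,\qquad\vartheta_Q=p'/|p'|,\qquad P_Q=\varrho_Q\,T_Q^{-1}(-1,\vartheta_Q).
\]
We choose $\epsilon_0$ so small that $\varrho_Q$ and $G(dZ,dt)$ are close to $1$ and $\vartheta_Q$ is $C^1$-close to the identity. Then $\vartheta_Q$ is a diffeomorphism of the sphere. It and its inverse have $j$th derivatives of size $O(\lambda^{j-1})$, so composition with either preserves the classes $O_\ell$. Since $p_0+|p'|=E/(|p'|-p_0)$, we have
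\begin{equation}\label{e45}
G-G_Q=O_\ell(\lambda^{-a}),\qquad dZ-P_Q=O_\ell(\lambda^{-a})\qquad\text{on }Q.
\end{equation}

\medskip\noindent\emph{Cells and profiles.} A \emph{cell} is a set $Q\times I$, with $I\subset\R/\mathbb Z$ a closed arc, together with a constant covector $\zeta=T_Q^{-1}(-1,v\omega)$, where $v\ge\frac12$ and $1-v^2\ge(\ell^2+1)^{-1}$. On a cell put
\[
\Delta=G_Q(P_Q,\zeta)=-\varrho_Q\,(1-v\,\omega\cdot\vartheta_Q).
\]
By \eqref{e42}, $1/\Delta=O_\ell(\lambda^4)$.

Suppose that finitely many pairwise disjoint cells are given, and put $\zeta=0$ outside them. A \emph{profile} is a smooth function $f(X,\theta,s,\sigma)$ that does not depend on $\sigma$ when $(X,s)$ lies outside the cells. It defines a smooth function
\[
f^\sharp(X,\theta)=f(X,\theta,\mu t,\nu\,\zeta\cdot X),
\]
where $\zeta$ is evaluated at $(X,\mu t)$. We have $d(f^\sharp)=(Df)^\sharp$, where
\[
Df=d_Xf+\mu\,\partial_sf\,dt+\nu\,\partial_\sigma f\,\zeta.
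\]
Write $\langle f\rangle$ for the mean in $\sigma$ and $\bar f$ for the mean in $(s,\sigma)$. The symbols $\partial_\sigma^{-1}$ and $\partial_s^{-1}$ denote primitives of mean zero.

We will build profiles $h$ and $z$, with $h$ independent of $\theta$, which at all stages satisfy
\begin{equation}\label{e46}
h,\ z,\ Dz=O_\ell(\lambda^{-2m/5}).
\end{equation}
Put $\cG=G+h$ and $\cP=dZ+Dz$. The \emph{residual} $R=\cG(\cP,\cP)$ is a profile, and $R^\sharp$ is the error of $(G+h^\sharp,Z+z^\sharp)$. By \eqref{e46}, the bounds \eqref{e45} also hold for $\cG$ and $\cP$.

A profile $f$ with $\langle f\rangle=0$ is supported in the cells, so we can define $\mathcal If=(2\nu\Delta)^{-1}\partial_\sigma^{-1}f$. If $f=O_\ell(\delta)$, then \eqref{e45} and the relation $\mu\lambda^{na}/\nu=\lambda^{-a}$ give
\begin{equation}\label{e47}
D\mathcal If=\frac{f}{2\Delta}\,\zeta+O_\ell(\delta\lambda^{4-a}),\qquad2\,\cG(\cP,D\mathcal If)=f+O_\ell(\delta\lambda^{4-a}).
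\end{equation}

\begin{lemma}[Removing the oscillation]\label{l44}
Let $R=O_\ell(\delta)$ with $\delta\le\lambda^{-a-4}$. We can add to $z$ a profile $z'$, with $z',Dz'=O_\ell(\delta\lambda^4)$, so that the residual becomes $\bar R+O_\ell(\delta\lambda^{4-a})$. It vanishes at every $X$ at which $R$ vanishes identically.
\end{lemma}

\begin{proof}
Take
\[
z'=-\mathcal I\big(R-\langle R\rangle\big)-\frac{\partial_s^{-1}\big(\langle R\rangle-\bar R\big)}{2\mu\,G(dZ,dt)}.
\]
The new residual is $R+2\,\cG(\cP,Dz')+\cG(Dz',Dz')$. By \eqref{e46}, \eqref{e47} and $\lambda^a/\mu=\lambda^{-a}$, the middle term is $\bar R-R+O_\ell(\delta\lambda^{4-a})$. The last term is $O_\ell(\delta^2\lambda^8)$.
\end{proof}

\begin{lemma}[Removing the mean]\label{l45}
Let $R=O_\ell(\delta)$, where $\delta=\lambda^{-j_0}$ and $m-1\le j_0\le m+m'$. Suppose that $\ell'=\ell\lambda^{1/m'}\le\lambda^2$, and that some arc of length $1/m'$ is not used by any cell. We can add cells in this arc, and add profiles to $h$ and $z$, so that the new residual $R'$ satisfies
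\[
R'=O_{\ell'}(\delta\lambda^c),\qquad\overline{R'}=O_{\ell'}(\delta/\lambda).
\]
The additions to $h$, $z$ and $Dz$ are $O_{\ell'}(\delta^{1/2}\lambda^c)$. They are supported over the cubes that meet the support of $\bar R$.
\end{lemma}

\begin{proof}
Let $\kappa=(\ell'^2+1)^{-1}=1-v^2$. We first decompose $\bar R$, then choose the waves, and finally compute the new residual.

Choose functions $\phi_Q(X)=O_\ell(1)$, supported in $Q$, with $\sum_Q\phi_Q^2=1$. Keep only the cubes that meet the support of $\bar R$. Define $f_Q$ by
\[
\bar R(X,\theta)=\varrho_Q(\theta)^2f_Q(X,\vartheta_Q(\theta)).
\]
Then $f_Q=O_\ell(\delta)$. By Sobolev embedding, the part of $f_Q$ of spherical harmonic degree greater than $\ell'$ has $j$th angular derivatives at most $C\ell'^{\,j+n-k}\|f_Q(X,\cdot)\|_{C^k}$, for every large $k$. The same holds after differentiating in $X$. Since $\ell/\ell'=\lambda^{-1/m'}$, this part is $O_{\ell'}(\delta/\lambda)$. By Lemma \ref{l42}, the remaining part equals $\int\Theta(\omega\cdot\vartheta)\,u_Q(X,\omega)\,d\omega$, where $u_Q$ has degree at most $\ell'$ in $\omega$. As functions of $X$, both $u_Q$ and $\nabla_\omega u_Q$ are $O_{\ell'}(\delta\lambda^c)$.

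From now on let $\omega$ range over a maximal $\lambda^{-a}$-separated subset of the sphere. Let $w_\omega$ be the measure of the Voronoi region of $\omega$. These weights sum to $1$ and are comparable to $\lambda^{-(n-1)a}$. By \eqref{e42}, $\Theta$ and $\nabla_\omega\Theta$ are $O_{\ell'}(\lambda^c)$. Replacing the integral by a Riemann sum therefore costs $O_{\ell'}(\delta\lambda^{c-a})$, and we obtain
\begin{equation}\label{e48}
\bar R=\sum_{Q,\omega}w_\omega\,\phi_Q^2\,u_Q(X,\omega)\,\varrho_Q^2\,\Theta(\omega\cdot\vartheta_Q)+O_{\ell'}(\delta/\lambda).
\end{equation}

Choose a constant $\Lambda=\delta\lambda^c$ that exceeds $8\kappa^{-4}|u_Q|$ for large $\lambda$. Define amplitudes
\[
\alpha_{Q\omega0}=\phi_Q\big(\Lambda-4v^4\kappa^{-4}u_Q(X,\omega)\big)^{1/2},\qquad\alpha_{Q\omega j}=\phi_Q\Lambda^{1/2}\quad(1\le j<n).
\]
They are $O_{\ell'}(\delta^{1/2}\lambda^c)$. Let $k_{\omega j}$ be the forms of Lemma \ref{l41}. That lemma and \eqref{e48} give symmetric forms $b_Q(X)=O_{\ell'}(\delta\lambda^c)$, supported in $Q$, such that
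\begin{equation}\label{e49}
\bar R+\sum_{Q,\omega,j}w_\omega\,\alpha_{Q\omega j}^2\,\varrho_Q^2\,q[k_{\omega j}](\vartheta_Q)+\sum_Qb_Q(P_Q,P_Q)=O_{\ell'}(\delta/\lambda).
\end{equation}

Colour the cubes with $3^{n+1}$ colours so that cubes of the same colour are disjoint. Inside the unused arc choose disjoint closed arcs $I$, one for each colour, each $\omega$ and each $j$, of length comparable to $w_\omega$. On each choose a bump function $\chi(s)=O_{\ell'}(1)$ with $\frac12\int\chi^2\,ds=w_\omega$. Each triple $(Q,\omega,j)$ now determines a cell $Q\times I$ with $\zeta=T_Q^{-1}(-1,v\omega)$. These cells are disjoint from each other and from the old ones. On such a cell put
\[
k=\alpha_{Q\omega j}(X)\,\chi(s)\cos\sigma\;k_{\omega j}(T_Q\,\cdot\,,T_Q\,\cdot\,),
\]
and put $k=0$ elsewhere. Note that $k(\zeta,\cdot)=0$. Let $b=\sum_Qb_Q$.

On the new cells, $\cG$ and $\cP$ do not depend on $\sigma$. Hence the operator $f\mapsto2\,\cG(\cP,D\mathcal If)$ preserves the profiles that are supported in these cells and have $\langle f\rangle=0$. By \eqref{e47} it differs from the identity by an operator that gains a factor $\lambda^{4-a}$. Finitely many terms of a Neumann series thus give a profile $z'=O_{\ell'}(\delta^{1/2}\lambda^c)$, supported in the new cells, with
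\begin{align}
k(\cP,\cP)+2\,\cG(\cP,Dz')&=O_{\ell'}(\delta/\lambda),\label{e410}\\
Dz'&=-\frac{k(P_Q,P_Q)}{2\Delta}\,\zeta+O_{\ell'}(\delta^{1/2}\lambda^{c-a}).\label{e411}
\end{align}

Add $k+b$ to $h$ and $z'$ to $z$. The terms of cubic and higher order in the new residual are $O_{\ell'}(\delta^{3/2}\lambda^c)$, which is $O_{\ell'}(\delta/\lambda)$. By \eqref{e410},
\[
R'=R+2k(\cP,Dz')+\cG(Dz',Dz')+b(\cP,\cP)+O_{\ell'}(\delta/\lambda).
\]
In particular $R'=O_{\ell'}(\delta\lambda^c)$. Now use \eqref{e45} and \eqref{e411}, and work modulo $O_{\ell'}(\delta\lambda^{c-a})$. The term $2k(\cP,Dz')$ vanishes, because $k(\zeta,\cdot)=0$. The term $b(\cP,\cP)$ equals $\sum_Qb_Q(P_Q,P_Q)$. On the cell of $(Q,\omega,j)$,
\[
\cG(Dz',Dz')=\frac{G_Q(\zeta,\zeta)\,k(P_Q,P_Q)^2}{4\Delta^2}=\alpha_{Q\omega j}^2\,\chi^2\cos^2\sigma\;\varrho_Q^2\,q[k_{\omega j}](\vartheta_Q).
\]
The mean of $\chi^2\cos^2\sigma$ is $w_\omega$. So $\overline{R'}$ is the left side of \eqref{e49}, up to $O_{\ell'}(\delta/\lambda)$.
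\end{proof}

\begin{proof}[Proof of Lemma \ref{l43}]
Start with no cells, $h=z=0$ and $\ell=\lambda$. By \eqref{e44} we may take $\delta=\lambda^{1-m}$. Divide $\R/\mathbb Z$ into $m'$ equal open arcs. For each arc in turn, apply Lemma \ref{l45} and then Lemma \ref{l44}. Each round multiplies $\ell$ by $\lambda^{1/m'}$ and divides $\delta$ by $\lambda$. All additions are $O_\ell(\lambda^{c-m/2})$, so \eqref{e46} persists. Each round enlarges the support in $X$ by $O(\lambda^{-a})$.

After $m'$ rounds we have $\ell=\lambda^2$ and $R=O_\ell(\lambda^{1-m-m'})$. For large $\lambda$, the functions $h^\sharp$ and $z^\sharp$ are supported within distance $1/(2\lambda)$ of $K$, and $|h^\sharp|+|z^\sharp|\le\lambda^{-m/3}$. Their $j$th derivatives are $O(\nu^j)$.

The constants in these derivative bounds depend on $m'$ and $(A_j)$. We remove that dependence by smoothing. Put $B=(n+3)a+1$. Extend $z^\sharp$ in $\theta$ to $\R^n$ using a fixed radial cutoff. Convolve $h^\sharp$ and $z^\sharp$ at scale $\lambda^{-B}$ with a fixed Schwartz function whose Fourier transform equals $1$ near $0$. Then multiply by a standard cutoff, equal to $1$ within distance $1/(2\lambda)$ of $K$ and vanishing beyond distance $1/\lambda$. The resulting functions satisfy \eqref{e43} with constants $c_j$ depending only on $n$ and $j$. Since $\nu=\lambda^{B-1}$, they differ from $h^\sharp$ and $z^\sharp$ by $O(\lambda^{-k})$ in $C^1$, for every $k$. The final error is therefore at most $\lambda^{-m'}$ for large $\lambda$.
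\end{proof}

\subsection{Proof of Proposition \ref{p42}}
Choose each $A_j$ large enough that all the given pairs are $1$-controlled, and large compared with $c_{j+1}$ and $c_{j+2}$. Let $\lambda_*(m)$ be the threshold in Lemma \ref{l43} for $m'=B(m+1)$.

Fix $m_1\ge\max(m_0,9B)$ and a large $\lambda_1\ge\lambda_*(m_1)$. For large $i$, the pair $(G_i,Z_i)$ has error at most $\lambda_1^{-m_1}$. Put $\lambda_{k+1}=\lambda_k^B$. Put $m_{k+1}=m_k+1$ if $\lambda_{k+1}\ge\lambda_*(m_k+1)$, and $m_{k+1}=m_k$ otherwise. Then $\lambda_k\ge\lambda_*(m_k)$ for all $k$, and $m_k\to\infty$.

At stage $k$ apply Lemma \ref{l43} with parameters $(\lambda_k,m_k)$. The new error is at most $\lambda_{k+1}^{-m_k-1}\le\lambda_{k+1}^{-m_{k+1}}$. By \eqref{e43} and $m_k\ge9B$, the quantity $[G,Z]$ grows by at most $C\lambda_k^{-B}$. It therefore stays below $2\epsilon_0$ if $\lambda_1$ is large. For $j\ge1$, the new pair satisfies
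\[
\|G\|_{C^{j+1}}+\|dZ\|_{C^{j+1}}\le A_j\lambda_k^j+C(c_{j+1}+c_{j+2})\lambda_k^{B(j-1)}\le A_j\lambda_{k+1}^j.
\]
So it is $\lambda_{k+1}$-controlled, and the iteration continues. The supports stay within distance $\sum_k1/\lambda_k$ of $K$.

Since $m_k\to\infty$, \eqref{e43} shows that the corrections are summable in every $C^j$. The limit is a smooth pair with error zero. Given $j$, the total correction is as small as we like in $C^j$ if we take $m_1>3Bj$ and $\lambda_1$ large. A diagonal choice gives $(h_i,z_i)\to0$. \qed

\section{Proof of the main results}\label{section5}

\subsection{The realization theorem}

\begin{proof}[Proof of Theorem \ref{t1}]
Choose a closed neighbourhood $N_1\subset U$ of $N$. By patching, there is a Lorentzian Hamiltonian $L$ that equals $H$ outside $N_1$. Fix a Riemannian metric on $\Sigma$, and take a locally finite partition of $\R$ that includes the prescribed times.

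For an interval $[t_-,t_+]$ of the partition, let $K_0$ be the projection to $\Sigma$ of $N_1\cap([t_-,t_+]\times\Sigma)$. Let $\rho$ be twice the product of $t_+-t_-$ and the maximal speed of the rays of $L$ during this interval. Let $K_j$ be the closed $j\rho$-neighbourhood of $K_0$. We take the partition so fine that $[t_-,t_+]\times K_6\subset U$ for every interval.

The following observation controls supports. Suppose that a Hamiltonian equals $L$ off $K_j$. Then each of its rays that lies outside $K_{j+1}$ at some time of the interval avoids $K_j$ throughout the interval, and is a ray of $L$.

We claim that there is a Lorentzian $H'$ on $[t_-,t_+]$, equal to $L$ near $t_\pm$ and off $K_5$, such that
\begin{equation}\label{e51}
\Phi^{H'}_{t_+,t_-}=\Phi^H_{t_+,t_-}.
\end{equation}

\emph{Step 1: making room.} Let $\phi_i(t)$ take values in $[0,1]$, equal $1$ near $t_\pm$, and vanish at distance more than $1/i$ from $t_\pm$. The Hamiltonian $H^i=(1-\phi_i)H+\phi_iL$ is convex. Let $t_0$ be the midpoint of the interval. By Lemma \ref{l21},
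\[
\psi_i=\Phi^{H^i}_{t_0,t_+}\circ\Phi^H_{t_+,t_-}\circ\Phi^{H^i}_{t_-,t_0}\to\id,
\]
and $\psi_i$ is supported over $K_1$. For large $i$ we have $H^i=H$ on a fixed interval about $t_0$. Lemma \ref{l23} realizes $\psi_i$ by a perturbation supported in that interval and over $K_2$. The perturbation tends to zero, so it preserves convexity for large $i$.

We obtain a convex $\hat H$ with the same flow from $t_-$ to $t_+$ as $H$. It equals $L$ off $K_2$, and also on an interval $[t',t_+]$ with $t'<t_+$. From now on $\hat H$ and $t'$ are fixed.

\emph{Step 2: approximation.} Proposition \ref{p31} gives Lorentzian Hamiltonians $L^i$ on $[t_-,t']$, equal to $L$ off $K_3$ and near the ends, with $\Phi^{L^i}_{t',t_-}\to\Phi^{\hat H}_{t',t_-}$. Extend them by $L$ up to $t_+$.

\emph{Step 3: correction.} Fix $t_1\in(t',t_+)$. The contactomorphisms
\[
\psi_i'=\Phi^{\hat H}_{t_1,t_-}\circ\Phi^{L^i}_{t_-,t_1}
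\]
tend to the identity and are supported over $K_4$. On $(t',t_+)$ the Hamiltonian $L^i$ equals $L$ for every $i$. So for large $i$, Proposition \ref{p41} realizes $\psi_i'$ by a Lorentzian modification of $L$ compactly supported in $(t',t_+)\times K_5$. The resulting Hamiltonian $H'$ satisfies
\[
\Phi^{H'}_{t_+,t_-}=\Phi^L_{t_+,t_1}\circ\psi_i'\circ\Phi^{L^i}_{t_1,t_-}=\Phi^{\hat H}_{t_+,t_-},
\]
which proves the claim.

The Hamiltonians $H'$ on the various intervals equal $L$ near the endpoints, so they define a smooth Lorentzian Hamiltonian on $\R\times\Sigma$. Fix a time $s$ of the partition and put $\chi_t=\Phi^{H'}_{t,s}\circ\Phi^H_{s,t}$. This family is smooth and satisfies i). By \eqref{e51} it is the identity at all times of the partition, which gives iii). Within each interval it is supported over $K_6$, which gives ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
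Apply Theorem \ref{t1} with $N=\R\times\Sigma$ and prescribed times $0$ and $1$. Openness follows from Proposition \ref{p41} with $K=\Sigma$.
\end{proof}

\subsection{Anti-de Sitter space}

\begin{proof}[Proof of Corollary \ref{c2}]
For i), extend the Finsler spacetime to $\R\times\Sph^n$ by the Einstein static universe. Apply Theorem \ref{t1} with $U$ relatively compact in AdS. Corresponding rays lie over $U$ at the same times and coincide at all other times. They therefore meet $\mathscr I$ at the same events and in the same directions. Multiplying the new metric by the usual conformal factor gives a metric equal to that of AdS outside $U$.

For ii), it suffices to realize all but finitely many terms of any sequence $\psi_i\to\id$ supported in $\mathcal K$. Let $Y_t\subset\mathcal N$ be the open set of rays that are in AdS at time $t$. It is identified with the cosphere bundle of the open hemisphere. Cover $\mathcal K$ by $Y_{t_1},\dots,Y_{t_k}$ with $t_1<\dots<t_k$, and factor $\psi_i$ by Lemma \ref{l22}. Proposition \ref{p41} realizes $\psi_{i,j}$ by a perturbation supported near a compact subset of the hemisphere at time $t_j$. Choose the time intervals disjoint, and so short that a ray meeting a perturbation stays in AdS during its interval. The scattering map is then $\psi_{i,k}\circ\dots\circ\psi_{i,1}=\psi_i$.
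\end{proof}

\begin{remark}
{\rm Rigidity for a particular scattering map is incompatible with this flexibility. Perturb AdS in a small ball so that it is not conformally flat there. If the perturbation is small, its scattering map $\psi$ is close to the identity, and Proposition \ref{p41} realizes $\psi^{-1}$ in a slightly later time interval. All rays then refocus as they do in AdS. So an assumption such as stationarity or the null energy condition cannot be omitted from the theorems of \cite{PW}.}
\end{remark}

\subsection{The Einstein static universe}

\begin{proof}[Proof of Corollary \ref{c3}]
Let $\psi$ be the given contactomorphism, and let $L_0=|\xi|$ be the Hamiltonian of the Einstein static universe. By patching, extend the given metric to a Lorentzian Hamiltonian $L$ that equals $L_0$ for $t\notin(-1,2)$. Its scattering map $\varphi=S_0(L;L_0)$ is contact isotopic to the identity. Choose a contact isotopy from $\id$ to $\psi\circ\varphi^{-1}$, parametrized by $s\in[0,1]$ and constant near the ends. Let $F_s$ be its Hamiltonian, extended by zero for other $s$. For $T>0$ put
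\[
H=L+T^{-1}F_{(t-3)/T}\circ\Phi^{L_0}_{0,t}.
\]
Then $S_0(H;L_0)=(\psi\circ\varphi^{-1})\circ\varphi=\psi$. The flow of $L_0$ is periodic, so the added term is $O(1/T)$ in $C^2$, uniformly in $t$. Hence $H$ is convex for large $T$. Apply Theorem \ref{t1} with $N=[3,3+T]\times\Sph^n$ and $U=(2,4+T)\times\Sph^n$. Finally, choose the conformal factor to agree with the given metrics on $[0,1]\times\Sph^n$ and outside a compact set.
\end{proof}

\appendix
\section{The kernel lemma}\label{appA}

\begin{proof}[Proof of Lemma \ref{l42}]
By the Funk--Hecke and Rodrigues formulas \cite[Chapter 2]{AH}, the kernel $(\omega\cdot\vartheta)^k$ acts on harmonics of degree $l$ by the scalar
\[
c_k=\frac{k!\,\Gamma(n/2)}{2^k\,j!\,\Gamma(j+l+n/2)}\qquad\text{if }k=l+2j,\ j\ge0,
\]
and by zero otherwise. Expanding \eqref{e41} in powers of $u$, we see that the scalar to be estimated is
\[
\Theta_l=\sum_k\big(4-(k+1)\kappa\big)\,v^kc_k,
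\]
where the sum is over $k\ge l$ with $k\equiv l\pmod2$. Note that $l^2$ is such an index. Since $n\ge2$, for $k\ge l^2$ we have
\[
\frac{c_{k+2}}{c_k}=\frac{(k+1)(k+2)}{(k+2-l)(k+l+n)}\le\frac{(k+1)(k+2)}{(k+2)^2-l^2}\le1.
\]
Let $k_*$ be the largest index in the sum with $(k_*+1)\kappa\le4$. Since $(l^2+1)\kappa\le1$, we have $k_*\ge l^2$, and the terms with $k<l^2$ are nonnegative. For $k\ge l^2$, monotonicity gives $(4-(k+1)\kappa)(c_k-c_{k_*})\ge0$. Using $1-v^2=\kappa$, we obtain
\[
\Theta_l\ge c_{k_*}\sum_{i\ge0}\big(4-(l^2+1+2i)\kappa\big)v^{l^2+2i}
=c_{k_*}\frac{v^{l^2}}{\kappa}\big(4-(l^2+1)\kappa-2v^2\big)\ge c_{k_*}\frac{v^{l^2}}\kappa.
\]
Here $v^{l^2}\ge(1-\kappa)^{\ell^2/2}\ge e^{-1/2}$. Also $k_*$ is comparable to $\ell^2$, and $k_*=l+2j$ with $|j-k_*/2|=l/2\le\sqrt{k_*}$. Stirling's formula therefore gives
\[
c_{k_*}=2^{-k_*}\binom{k_*}{j}\frac{(j+l)!\,\Gamma(n/2)}{\Gamma(j+l+n/2)}\ge C^{-1}k_*^{-1/2}\,k_*^{1-n/2}.
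\]
Hence $\Theta_l\ge C^{-1}\ell^{3-n}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} A. Agrachev and M. Caponigro, \emph{Controllability on the group of diffeomorphisms}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 2503--2509.
\bibitem{AS} A. Agrachev and Yu. Sachkov, \emph{Control theory from the geometric viewpoint}, Springer, 2004.
\bibitem{AH} K. Atkinson and W. Han, \emph{Spherical harmonics and approximations on the unit sphere: an introduction}, Lecture Notes in Math. 2044, Springer, 2012.
\bibitem{Banyaga} A. Banyaga, \emph{The structure of classical diffeomorphism groups}, Kluwer, 1997.
\bibitem{BBF} A. Braides, G. Buttazzo and I. Fragal\`a, \emph{Riemannian approximation of Finsler metrics}, Asymptot. Anal. 31 (2002), 177--187.
\bibitem{BI} D. Burago and S. Ivanov, \emph{Boundary distance, lens maps and entropy of geodesic flows of Finsler metrics}, Geom. Topol. 20 (2016), 469--490.
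\bibitem{BMO} L. Busch, S. Mu\~noz-Thon and L. Oksanen, \emph{(In)stability results for the light ray transform}, arXiv:2609.14387.
\bibitem{ES} N. Eptaminitakis and P. Stefanov, \emph{Scattering rigidity for Hamiltonian systems with an application to Finsler geometry}, arXiv:2603.06877.
\bibitem{Gromov} M. Gromov, \emph{Partial differential relations}, Springer, 1986.
\bibitem{Isaacson} R. A. Isaacson, \emph{Gravitational radiation in the limit of high frequency. II}, Phys. Rev. 166 (1968), 1272--1280.
\bibitem{JS} M. A. Javaloyes and M. S\'anchez, \emph{On the definition and examples of cones and Finsler spacetimes}, RACSAM 114 (2020), 30.
\bibitem{John} F. John, \emph{The ultrahyperbolic differential equation with four independent variables}, Duke Math. J. 4 (1938), 300--322.
\bibitem{Kallen} A. K\"all\'en, \emph{Isometric embedding of a smooth compact manifold with a metric of low regularity}, Ark. Mat. 16 (1978), 29--50.
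\bibitem{LOSU} M. Lassas, L. Oksanen, P. Stefanov and G. Uhlmann, \emph{The light ray transform on Lorentzian manifolds}, Comm. Math. Phys. 377 (2020), 1349--1379.
\bibitem{Nash1} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.
\bibitem{Nash2} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. 63 (1956), 20--63.
\bibitem{ORS} L. Oksanen, Rakesh and M. Salo, \emph{Semiglobal uniqueness for the Lorentzian Calder\'on problem}, arXiv:2608.13116.
\bibitem{OS} L. Oksanen and M. Sarkkinen, \emph{Counterexamples to the Lorentzian Calder\'on problem}, arXiv:2604.20320.
\bibitem{PSW} D. N. Page, S. Surya and E. Woolgar, \emph{Positive mass from holographic causality}, Phys. Rev. Lett. 89 (2002), 121301.
\bibitem{PW} G. P. Paternain and E. Woolgar, \emph{Conformal boundary rigidity from null geodesic travel times}, arXiv:2606.28689.
\bibitem{St1} P. Stefanov, \emph{The Lorentzian scattering rigidity problem and rigidity of stationary metrics}, J. Geom. Anal. 34 (2024), 267.
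\bibitem{St2} P. Stefanov, \emph{Boundary determination and local rigidity of analytic metrics in the Lorentzian scattering rigidity problem}, Int. Math. Res. Not. 2025, no. 13, rnaf201.
\bibitem{YZ} Y. Yi and Y. Zhang, \emph{Time separation and scattering rigidity for analytic Lorentzian manifolds}, arXiv:2511.00832.
\end{thebibliography}

\end{document}
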